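# Thermalization of a trapped atom by a single-frequency bath: a kinetic equation from the Hamiltonian dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Onofrio and Sundaram proposed a Gaussian repulsion as a model of sympathetic cooling between harmonically trapped species, and observed thermalization numerically. We prove thermalization of a target atom in this model, for zero range and a weak barrier of height $\gamma$. The bath is either exactly monochromatic, with the target in a much stiffer trap, or has any detuned frequency and a vanishing bandwidth. Energy is exchanged through transient pairs of atoms bouncing against each other. The target energy converges to an explicit Markov jump process, with a rate proportional to $N\gamma^{3/2}$ for $N$ bath atoms. At fixed frequency ratio, a hot target approaches the Boltzmann distribution as a power of time, whose exponent we determine.

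## I. INTRODUCTION

A particle linearly coupled to a bath of oscillators, as in the Caldeira-Leggett model [1], thermalizes only if its frequency lies within a sufficiently wide band of bath frequencies [2]. A trapped coolant has no such band. Onofrio and Sundaram therefore replaced the linear coupling with a Gaussian interaction [3]. Their simulations showed thermalization, and a response-time argument suggested a thermalization time proportional to $\gamma^{-1/2}$.

Later work addressed higher dimensions, nonlinear traps and equilibrium scaling laws [4], the interaction range [5], and transient non-Boltzmann distributions [6]. The evidence for thermalization in these studies is numerical. We know of no proof, and of no kinetic equation derived for the model.

Rigorous kinetic limits are available for Lorentz and Rayleigh gases [7,8], and recently for a particle in mean-field interaction with a free gas [9]. They concern untrapped backgrounds. In a harmonic trap every bath atom returns, and in one dimension a weak barrier leaves almost every passing atom undeflected.

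Here we derive a kinetic equation from the Hamiltonian of Ref. [3]. The mechanism is simple. The two traps accelerate the two species differently, and this can press a bath atom against the barrier of the target. The pair then travels together until the pressing force changes sign at the trap center. Each such journey transfers an energy of order $k_BT$, however small $\gamma$ is.

The closest physical idea is due to Mazets [10], who described relaxation of trapped identical bosons through short-lived compound particles in a postulated kinetic model. Our collision rule is that of penetrable spheres [11]. Capture by a growing phase-space region is familiar from adiabatic theory [12]. We also use Gallavotti's parametrization of first collisions [7], and control unwanted events through the invariant measure, as in Ref. [13].

Section II defines the limit and states the results. Section III analyzes the two-body problem. Section IV derives the kinetic equation and its relaxation law, and Section V discusses the range of validity.

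## II. INTERACTION HAMILTONIAN AND KINETIC LIMIT

### A. Zero-range dynamics

In terms of positions and velocities, the energy is

$$
H=E+\sum_{j=1}^N\left[\frac m2(v_j^2+\omega_j^2q_j^2)+\gamma e^{-(q_j-Q)^2/\lambda^2}\right],\qquad E=\frac M2(V^2+\Omega^2Q^2),\tag{1}
$$

with $\gamma>0$. The $\omega_j$ are independent and uniform in $[\omega-\delta,\omega+\delta]$. The model of Ref. [3] has $\delta=0$. Initially the bath atoms are independent, with the Boltzmann distributions of their traps at inverse temperature $\beta$. The target state $z=(Q,V)$ is independent of them and has an arbitrary fixed probability density. We set

$$
\mu=\frac{Mm}{M+m},\quad \epsilon=\sqrt{\frac{2\gamma}{\mu}},\quad \Delta=\Omega^2-\omega^2,\quad \nu^2=\frac{M\Omega^2+m\omega^2}{M+m},\quad b=1+\frac mM .
$$

As $\lambda\to0$, the atoms move freely in their traps between *meetings* $q_j=Q$. At a meeting with relative velocity $u=v_j-V$, they pass through each other if $|u|>\epsilon$ and collide elastically if $|u|<\epsilon$. Only the second event is called a *collision*.

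This flow preserves volume and the Boltzmann measure, and meetings have finite mean rate. As for billiards, almost every orbit therefore has finitely many meetings in a finite time, all binary and with $|u|\ne0,\epsilon$.

For such an orbit the Gaussian force is negligible when $|q_j-Q|>\sqrt\lambda$. During a visit to $|q_j-Q|<\sqrt\lambda$, the traps change the pair momentum and the relative energy by $o(1)$. The orbits of Eq. (1) thus converge almost surely to the zero-range ones on bounded time intervals. We always take this limit first.

### B. Main results

We let $\gamma\to0$ at fixed $M,m,\Omega,\beta$, in either of two regimes.

**(A) Exactly monochromatic bath.** Here $\delta=0$, $N\gamma^{3/2}$ is bounded away from zero, and $N\omega\gamma\to0$. This implies $\omega/\Omega\to0$.

**(B) Any fixed $\omega\ne\Omega$.** Here $\gamma^{-4/5}\ll N\ll\gamma^{-1}$ and $\gamma^{7/10}|\ln\gamma|\ll\delta\ll1$.

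Define the time $\tau$ by

$$
\frac1\tau=\frac{b\,\omega\Omega}{3\pi^2\sqrt{|\Omega^2-\omega^2|}}\;N(\beta\gamma)^{3/2}.\tag{2}
$$

In regime (A), $\tau$ may contain any prescribed number of bath periods. Regime (B) includes $N=\gamma^{-9/10}$, $\delta=\gamma^{2/3}$, for which $\delta\tau\to0$. The bath then does not dephase at all while the target thermalizes.

Using the limiting value of $\omega$, put $\kappa=\max(\Omega^2/\nu^2,\nu^2/\Omega^2)$. Let $c(x,y)=\min(x,y)$ if $\Omega>\omega$, and $c(x,y)=\max(x,y)$ if $\Omega<\omega$. Define

$$
k(x,y)=\frac{e^{\,x-b\,c(x,y)}}{|x-y|^{3/2}}\quad\text{for }\kappa^{-1}<\frac yx<\kappa,\qquad k=0\ \text{otherwise}.\tag{3}
$$

**Theorem 1.** In both regimes, the finite-dimensional distributions of $x(s)=\beta E(s\tau)$ converge to those of the Markov process with generator

$$
L\varphi(x)=\int k(x,y)\,[\varphi(y)-\varphi(x)]\,dy .
$$

Its density is a weak solution of

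$$
\partial_sf(x)=\int[k(y,x)f(y)-k(x,y)f(x)]\,dy .\tag{4}
$$

**Theorem 2.**

(i) For every initial density, $f\to e^{-x}$ in $L^1$ as $s\to\infty$.

(ii) Let the target start at inverse temperature $\alpha\beta$ with $0<\alpha<1$, and put $\theta=(m/M)\min(1,\omega^2/\Omega^2)$. In regime (B), the excess free energy satisfies

$$
\mathcal H(s)=\int f\ln(fe^x)\,dx=s^{-\alpha/\theta+o(1)}.\tag{5}
$$

In regime (A), where $\theta=0$, it decays faster than any power.

(iii) For the zero-range dynamics, bounded continuous $\varphi$, and any times with $t/\tau\to\infty$,

$$
\frac1t\int_0^t\varphi(\beta E(t'))\,dt'\to\int\varphi(x)e^{-x}dx\quad\text{in probability}.
$$

Part (iii) places no upper limit on $t$, so a single trajectory samples the Boltzmann distribution of the bath.

### C. Equilibrium estimates

Any initial target density can be approximated in $L^1$ by bounded multiples of the Boltzmann density $P(z)$. We therefore work in equilibrium, and carry the initial condition as a bounded weight.

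Write $n=N\omega$, so that $\tau\asymp1/(n\epsilon^3)$ and $n\epsilon^2\to0$. Fix a horizon $T=S\tau$. An atom of frequency $\omega'$ has density

$$
p(q,v)=\frac{\beta m\omega'}{2\pi}e^{-\beta m(v^2+\omega'^2q^2)/2}\le C\omega .
$$

Let $d\mathsf m$ denote the measure $|u|\,du$ on $|u|<\epsilon$, together with the average over $\omega'$. Constants may depend on $S$ and on cutoffs, but not on $\gamma$. Computing the flux through $q=Q$ gives three facts.

**(E1)** Collisions with incoming data $(z,u,\omega')$ have mean rate $NP(z)\,p(Q,V+u)\,dz\,d\mathsf m$. Given these data, the other atoms are independent and Boltzmann distributed.

**(E2)** Call a meeting *slow* if $|u|<\epsilon$. A free atom has a slow meeting with a prescribed target path of duration $t$ with probability at most $C\omega\epsilon^2t$. Hence, given $z$ or the data of a collision, no other atom collides within a bounded time before or after, except with probability $O(n\epsilon^2)$. Also, deleting one atom changes the target path on $[0,T]$ with probability $O(1/(N\epsilon))=o(1)$.

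**(E3)** Assign the *weight* $|u|$ to a collision. The mean total weight per unit time is $O(n\epsilon^3)$. A collision changes $x$ by at most $C|u|(|V|+\epsilon)$, so the mean total variation of $x$ on $[s,s']$ is at most $C(s'-s)$. Since $\int x^{-1/2}e^{-x}dx<\infty$, the same bound holds for $\ln(x+\eta)$ as $\epsilon\to0$, with $C$ independent of $\eta>0$.

## III. TWO-BODY ENCOUNTERS

In this section the target interacts with one atom, whose frequency is written $\omega$.

### A. Adiabatic invariant

Between collisions, the center of mass $X$ and the separation $r=q-Q$ obey

$$
\ddot X=-\nu^2X+\frac{\mu\Delta}{M+m}r,\qquad \ddot r=\Delta X-\tilde\omega^2r,\qquad \tilde\omega^2=\frac{M\omega^2+m\Omega^2}{M+m}.
$$

A collision only reverses $\dot r$. While the atom stays on one side of the target, put

$$
\rho=|r|,\qquad a=-\Delta X\operatorname{sgn}r,\qquad W=\tfrac12\dot\rho^2+a\rho+\tfrac12\tilde\omega^2\rho^2 .
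$$

Then $\ddot\rho=-a-\tilde\omega^2\rho$ and $\dot W=\dot a\rho$, and $W=u^2/2$ at meetings. For $a>0$, the quantity $Y=Wa^{-2/3}$ satisfies the identity

$$
\dot Y=-\frac{\dot a}{3a^{5/3}}\left[\frac{d}{dt}(\rho\dot\rho)+2\tilde\omega^2\rho^2\right].\tag{6}
$$

Suppose that $Y\asymp\epsilon^2$ and that the amplitude of $X$ is of order one. Then

$$
\rho\le C\epsilon^2a^{-1/3},\qquad|\dot\rho|\le C\epsilon a^{1/3},\qquad|\rho\dot\rho|\le C\epsilon^3 .
$$

The product $\rho\dot\rho$ is continuous at collisions, and $a$ has at most one extremum between zeros. Integrating Eq. (6) by parts gives

$$
|Y(t)-Y(t')|\le C\epsilon^3a_{\min}^{-5/3},\tag{7}
$$

where $a_{\min}$ is the minimum of $a$ between the two times.

By continuity, these estimates persist as long as $a\ge K\epsilon^{3/5}$, with $K$ a large constant. Throughout, $X$ oscillates at frequency $\nu$ up to an error $O(\epsilon^{9/5})$. Since $\ddot\rho\le-a$, successive meetings are $O(\epsilon a^{-2/3})$ apart.

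Now let the pair approach the center. At $a=K\epsilon^{3/5}$ we have $\rho=O(\epsilon^{9/5})$ and $\dot\rho=O(h)$, where

$$
h=\epsilon^{6/5}.
$$

These bounds persist until $a=0$, because $W$ decreases. At a time $\xi$ after that instant, $-a\asymp\xi$, and the equation of motion gives $\rho\le C(\epsilon^{9/5}+h\xi+\xi^3)$.

Thus $\ddot\rho\ge\xi/C$ for $\epsilon^{3/5}\le\xi\le2t_0$, with $t_0>0$ a small constant. Collisions only increase $\dot\rho$, so $\dot\rho>0$ once $\xi\ge C\epsilon^{3/5}$, and the atoms separate. Their last collision has

$$
|Q|\le C\epsilon^{3/5},\qquad|u|\le Ch,\qquad C^{-1}\le|V|\le C,\tag{8}
$$

and is followed by a time $t_0$ without meetings.

### B. Classification

An *encounter* is a maximal sequence of collisions of the pair with gaps shorter than $\sqrt\epsilon$. Its first collision is its *opening*. Consider a collision with $(Q,V,u/\epsilon)$ in a compact set $\mathcal K$ that avoids

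$$
QV=0,\qquad u=0,\qquad|u|=\epsilon,\qquad|Q|(\epsilon/|u|)^3=\sqrt{Q^2+V^2/\nu^2}.
$$

If $u\Delta Q<0$, the traps pull the atoms apart. The collision is then isolated, and we call it a *bounce*.

If $u\Delta Q>0$, Eq. (7) applies in both time directions. Toward the center, $W$ decreases and the atoms separate as described above. Away from it, $W$ reaches $\epsilon^2/2$ at

$$
|X|=|Q|(\epsilon/|u|)^3+O(\epsilon),\tag{9}
$$

provided this is less than the amplitude of $X$. The atom then passes through the target and is pulled away. There are consequently three further types of encounter.

- An *inward ride* starts with a passage, followed immediately by a collision with $QV<0$, the *capture*. It ends at the center.
- An *outward ride* is the time reverse of an inward ride.
- A *round trip* starts and ends at the center, and changes $E$ by $o(1)$.

Each of the four types is preceded and followed by a time $t_0$ without collisions. Integrating the equation for $\ddot\rho$ shows that a ride or round trip has total weight $\frac12\int a\,dt+o(1)\asymp1$.

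Let $z_*=(Q_*,V_*)$ be the target state at the off-center end of a ride, or at a bounce. During a ride $\dot X^2+\nu^2X^2$ is conserved up to $o(1)$. The target energies $E_*$ at the off-center end and $E_c$ at the center therefore satisfy, to leading order,

$$
E_c=\frac M2(V_*^2+\nu^2Q_*^2),\qquad E_*-E_c=\frac{\mu\Delta}{2}Q_*^2,\tag{10}
$$

and the pair has total energy $bE_c$.

Suppose that a ride takes $\beta E$ from $x$ to $y$. Equation (10) gives $\beta E_c=c(x,y)$ and the range $\kappa^{-1}<y/x<\kappa$. The incoming atom has energy $[b\,c(x,y)-x]/\beta$.

### C. Fluxes

Trace a collision with $u\Delta Q>0$ backward. The separation is parabolic to leading order, with $\int\rho\,dt=2|u|^3/(3a^2)$ since the previous meeting. By $\dot W=\dot a\rho$, that meeting had speed

$$
|u|-\frac{2\dot a\,u^2}{3a^2}+O(\epsilon^3).
$$

It was a passage precisely when $QV<0$ and

$$
0<\epsilon-|u|<\frac{2|V|\epsilon^2}{3|\Delta|Q^2}\,[1+O(\epsilon)].\tag{11}
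$$

The flux of captures, measured by $|u|\,du\,dQ\,dV$, is thus

$$
\frac{2\epsilon^3}{3|\Delta|}\frac{|V|}{Q^2}\,dQ\,dV .\tag{12}
$$

Label a free target orbit by its maximum speed $A$. Integrating over one period, the flux $|u|\,du\,dt$ of ride openings is

$$
\frac{2\epsilon^3}{3|\Delta|}\frac{dQ_*}{Q_*^2},\tag{13}
$$

with both signs of $Q_*$ allowed. For inward rides this follows directly from Eq. (12).

Equation (13) also holds for outward rides, but this needs an argument. Time reversal and the map between collisions preserve the flux measure. The end states $z_*$ of outward rides therefore have the distribution (12). Use $A^2=V_*^2+\nu^2Q_*^2+o(1)$, together with $|V_*|\,dV_*=A\,dA$ at fixed $Q_*$, and $dQ\,dV=A\,dA\,dt$ at the opening. This gives Eq. (13) after averaging over $A$.

To remove the average, let $\psi\ge0$ be continuous with compact support in $QV>0$. Let $\epsilon^3\Phi_\epsilon(A,\psi)$ be the flux per period of outward openings, weighted by $\psi(z_*)$.

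Multiply all positions and velocities by a factor $\sigma$ close to one. The equations of motion and the reflection law are linear, and $W$ increases along the ride. An outward opening therefore remains one, and only its end point moves. By Eq. (9), $Q_*$ becomes $\sigma^{-2}Q_*+O(\epsilon)$, while the flux is multiplied by $\sigma^2$. For $|\sigma-1|\le\eta$ and small $\epsilon$ we obtain

$$
\sigma^2\Phi_\epsilon(A,\psi^-)\le\Phi_\epsilon(\sigma A,\psi)\le\sigma^2\Phi_\epsilon(A,\psi^+),
$$

where $\psi^\pm$ are the supremum and infimum of $\psi$ over neighborhoods of radius $C\eta$. Average over $\sigma$, let $\epsilon\to0$, and then let $\eta\to0$. This proves Eq. (13), tested against $\psi$, locally uniformly in $A$.

Finally, Eq. (10) gives

$$
\frac{|dQ_*|}{Q_*^2}=\frac12\sqrt{\frac{\beta\mu|\Delta|}{2}}\;\frac{|dy|}{|x-y|^{3/2}} .
$$

Multiply Eq. (13) by the two signs of $Q_*$, by the frequency $\Omega/2\pi$, and by the density $Np=N(\beta m\omega/2\pi)e^{x-bc(x,y)}$. The result is $k(x,y)\,dy/\tau$.

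## IV. THERMALIZATION DYNAMICS

### A. The limiting process

Since $e^{-x}k(x,y)$ is symmetric, the closure on $C_c^1(0,\infty)$ of

$$
\mathcal E(g)=\frac12\iint e^{-x}k(x,y)\,[g(x)-g(y)]^2\,dx\,dy
$$

is a regular Dirichlet form. It defines a reversible Markov process with generator $L$ [14]. The integral $\iint e^{-x}k\,|\ln(y/x)|\,dx\,dy$ is finite, so this process stays in $(0,\infty)$ and preserves $e^{-x}dx$.

The martingale problem for $L$ has no other solution. To see this, generate jumps $x\to\sigma x$ by thinning a Poisson measure of intensity $|\sigma-1|^{-3/2}d\sigma\,ds$ with the rate factor $x^{-1/2}e^{x-bc(x,\sigma x)}$. Every solution of the martingale problem is a weak solution of this stochastic equation [15]. The rate factor is locally Lipschitz in $x$, and $\int|\sigma-1|^{-1/2}d\sigma<\infty$. Gronwall's inequality in $L^1$ gives pathwise uniqueness until exit from each compact set, and hence uniqueness in law.

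We will also need that, in equilibrium,

$$
\Pr\{x(s)=x(0)\}=0\qquad(s>0).\tag{14}
$$

Indeed, the first jump larger than $\eta$ lands with a density. By invariance of $e^{-x}dx$, almost every landing point has probability zero of reaching a prescribed point at a prescribed time. The total jump rate is infinite, so such a jump occurs before $s$ with probability tending to one as $\eta\to0$.

### B. Reduction to first collisions

By (E3), the finite-dimensional distributions of the microscopic $x(s)$ converge along subsequences. In any limit, $x$ and $\ln x$ have paths of locally bounded variation. It therefore suffices to prove

$$
\mathbb E\,G\left[\varphi(x(s_2))-\varphi(x(s_1))-\int_{s_1}^{s_2}L\varphi(x(s))\,ds\right]\to0\tag{15}
$$

for $\varphi\in C_c^2(0,\infty)$ and any uniformly bounded function $G$ of the target path up to $s_1$. Each collision changes $\varphi(x)$ by at most $C|u|$.

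Fix $\zeta>0$. Choose $\mathcal K$ so that collisions outside it have mean total weight at most $\zeta$ on $[0,T]$. Choose a continuous cutoff $0\le\chi\le1$, even in both variables and compactly supported in $QV\ne0$. We require $\chi(z_*)=1$ for every bounce or ride with a collision in $\mathcal K$.

Suppose that collision data $(z,u,\omega')$ open a bounce or ride of the isolated pair. Let $D$ be $\chi(z_*)$ times the change of $\varphi(x)$ over that encounter. For all other data put $D=0$. Then $|D|\le\bar D$, where $\bar D$ is independent of $\omega'$ and is the sum of three terms:

- $C\epsilon$ on $\{z\in\operatorname{supp}\chi\}$, for bounces;
- $C$ on $\{z\in\operatorname{supp}\chi,\ \epsilon-|u|<C\epsilon^2\}$, for inward rides;
- $C$ on the set (8), for outward rides.

Each term has $\int\bar D\,dz\,d\mathsf m=O(\epsilon^3)$.

*Step 1: the increment is a sum of the $D$'s.* Consider the collisions that lie in $\mathcal K$ or have $D\ne0$. By (E1) and (E2), those whose encounter is disturbed by another atom contribute $O(n\epsilon^2)$ to the means of $\sum|u|$ and $\sum|D|$.

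An undisturbed bounce or ride meeting $\mathcal K$ changes $\varphi$ by exactly $D$. Round trips meeting $\mathcal K$ have bounded mean number, by (E3), and each contributes $o(1)$. Encounters overlapping the two end times contribute $O(n\epsilon^3)$. Everything else is bounded by a constant times the weight outside $\mathcal K$. Hence

$$
\mathbb E\left|\varphi(x(s_2))-\varphi(x(s_1))-\sum D\right|\le C\zeta+o(1),\tag{16}
$$

where the sum runs over collisions in $(s_1\tau,s_2\tau]$, and $C$ is independent of the cutoffs.

*Step 2: the mean of the sum.* Until an atom first collides, the target moves as in the system with $N-1$ atoms, whose expectation we write $\mathbb E'$. Call $(t,u,\omega')$ *stale* if the free orbit through $(Q(t),V(t)+u)$ had a slow meeting with the target during $[0,t)$. Changing variables from the initial state of the atom to $(t,u)$, with Jacobian $|u|$, gives exactly

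$$
\mathbb E\,G\sum_{\rm first}D=\mathbb E'\,G\int_{s_1\tau}^{s_2\tau}dt\,N\int D\,p\,\mathbf 1_{\rm not\ stale}\,d\mathsf m .\tag{17}
$$

Apply the same identity with $G=1$ and $|D|$, and subtract it from (E1). The mean of $\sum|D|$ over collisions that are not an atom's first is then at most

$$
\mathcal R=\mathbb E'\int_0^Tdt\,N\int|D|\,p\,\mathbf 1_{\rm stale}\,d\mathsf m .
$$

We prove below that $\mathcal R\to0$. It follows that

$$
\mathbb E\,G\sum D=\mathbb E'\,G\int_{s_1\tau}^{s_2\tau}F(z(t))\,dt+o(1),\qquad F=N\int Dp\,d\mathsf m .
$$

*Step 3: averaging.* Let $\bar F(x)$ be the average of $F$ over a free orbit. The integral of $F-\bar F$ vanishes over each period without collisions. By (E2), the other periods contribute in mean at most $T\cdot O(n\epsilon^3)\cdot O(n\epsilon^2)=o(1)$.

A bounce changes $E$ by $2\mu Vu+O(u^2)$, with the sign of $u$ determined by $Q$. Its leading contribution to $F$ is odd in $V$ and averages to zero. The remainder is $O(n\epsilon^4)$. For rides, Section III C gives

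$$
\tau\bar F(x)\to\int\chi(z_*)\,k(x,y)\,[\varphi(y)-\varphi(x)]\,dy
$$

uniformly. As $\chi\uparrow1$, the right side tends to $L\varphi$ in $L^1(e^{-x}dx)$. By (E2) we may replace $\mathbb E'$ with $\mathbb E$. Letting $\zeta\to0$ proves Eq. (15), subject to $\mathcal R\to0$.

To estimate $\mathcal R$, divide $[0,T]$ into unit windows. Call a window *quiet* if there is no collision within a large fixed time $\ell$ of it. By (E2), the other windows contribute $o(1)$.

In each quiet window, $\int\bar D\,dt\,d\mathsf m\le C\epsilon^3$. We must show that the stale part is $o(\epsilon^3)$ on average. By Section III B, a stale opening in a quiet window has its earlier slow meeting at a time $t'\le t-t_0$.

### C. Recollisions in regime (A)

By (E3), $|Q|\le K$ on $[0,T]$ outside an event of probability $O(1/K)$. We discard this event, and let $K\to\infty$ at the end.

At an opening the atom has speed bounded below. Since $\omega\to0$, it can have met the target only within a time $\ell(K)$ of $t-j\pi/\omega$, for $j=0,1,\dots$. Only boundedly many $j$ occur, because $\omega T$ is bounded. By (E2), the target moves freely on each of these intervals with probability $1-o(1)$.

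Let $A$ be its present maximum speed and $A'$ the earlier one. For $j\ge1$, assume for the moment that $|A'-A|\ge\eta$.

After a time shift by $j\pi/\omega$ and multiplication by $(-1)^j$, the earlier path of the atom is within $o(1)$, in $C^1$, of the tangent line to the present sinusoid $Q(\cdot)$ at $t$. A slow meeting makes this line almost tangent to the earlier sinusoid as well.

*Bounces and inward rides.* Parametrize the tangents of a sinusoid locally by their slope $v$. If the tangent touches at time $t(v)$, its intercept has derivative $-t(v)$.

Suppose that two branches share tangents for a set of slopes of positive measure. Their touching times then coincide almost everywhere on that set, and so the two sinusoids coincide. This contradicts $A'\ne A$ for $j\ge1$, and $|t-t'|\ge t_0$ for $j=0$.

Common tangents thus occur for a null set of $t$. By compactness in the amplitudes and phases, the stale times in the window have measure $o(1)$, uniformly. They contribute $o(\epsilon^3)$.

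*Outward rides.* By Eq. (8), the line is asymptotically a tangent at an inflection point. It has extremal slope and is tangent to the same sinusoid nowhere else, so $j=0$ does not contribute.

For $j\ge1$, the atom's speed at $t'$ is $A+O(h)$, by Eq. (8) and $\omega=o(\epsilon)$. Since $|A'-A|\ge\eta$, the target's acceleration is bounded away from zero at such a meeting. The free atoms concerned therefore fill a phase-space area at most

$$
\int_{-\epsilon}^{\epsilon}|u'|\,du'\int dt'\;\mathbf 1\{\,||V(t')+u'|-A|\le Ch\}\le C\epsilon^2h=o(\epsilon^3).
$$

Each free orbit accounts for boundedly many openings in the window, so this area also bounds their flux.

It remains to remove the assumption $|A'-A|\ge\eta$. Along a subsequence, $\pi/(\omega\tau)\to d\in(0,\infty]$. For horizons $S<d$ only $j=0$ occurs, and Theorem 1 follows on those horizons.

Suppose that it holds for all $S<id$. By stationarity and (E3), the two-time laws at lags $d,\dots,id$ converge to those of the Markov process. Equation (14) then shows that $|A'-A|<\eta$ has vanishing probability as $\epsilon\to0$ and then $\eta\to0$. Thus $\mathcal R\to0$, and Theorem 1 holds, for all $S<(i+1)d$. Induction completes regime (A).

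### D. Recollisions in regime (B)

Let $\xi=t'-t$ and $v=V(t)+u$. The free atom has

$$
q(t')=Q(t)\cos\omega'\xi+\frac v{\omega'}\sin\omega'\xi,
$$

and direct differentiation gives

$$
J=\frac{\partial(q,\dot q)}{\partial(\omega',v)}=\frac{v(\omega'\xi-\sin\omega'\xi\cos\omega'\xi)+\omega'Q(t)\sin^2\omega'\xi}{\omega'^2}.\tag{18}
$$

We use the following area estimate. Parametrize the atom by $\omega'$, in an interval of length $\delta'$, and by one further variable, either $t$ or $u$. Suppose that the Jacobian of the map to $(q,\dot q)(t')$ is at least $|\xi|/C$ in modulus at all slow meetings.

After rescaling $\omega'$ by the size of the lag, this map has bounded first and second derivatives, and its Jacobian is bounded below at those points. Preimages are therefore uniformly separated, and there are at most $C(1+\delta'|\xi|)$ of them. Slow meetings $(q,\dot q)=(Q(t'),V(t')+u')$ carry the flux $|u'|\,du'\,dt'$. The area formula bounds the measure of stale parameters, divided by $\delta'$, by

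$$
C\epsilon^2\int dt'\left(1+\frac1{\delta'|\xi|}\right),\tag{19}
$$

where the integral runs over those $t'$ at which a slow meeting is possible.

*Bounces and inward rides.* Fix $u$ and vary $(t,\omega')$. Relative to its own free flow, the atom's state moves with $t$ along the vector $(-u,-(\Omega^2-\omega'^2)Q)$. Up to sign, the Jacobian is therefore $(\Omega^2-\omega'^2)QJ+O(\epsilon|\xi|)$. Both $|Q|$ and $|v|$ are bounded below, so the hypothesis holds for $|\xi|\ge\ell$, with $\ell$ large.

For $t_0\le|\xi|\le\ell$ the target moves freely. A slow meeting then requires $[U_\omega(\xi)-U_\Omega(\xi)]z=o(1)$, where $U$ denotes the oscillator flow matrix. The determinant of this difference is

$$
2-2\cos\omega\xi\cos\Omega\xi-\left(\frac\omega\Omega+\frac\Omega\omega\right)\sin\omega\xi\sin\Omega\xi .
$$

It is analytic with mean value 2, so it has finitely many zeros in this range.

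If the whole matrix vanishes at such a zero, then $\sin\omega\xi=0$, and Eq. (18) verifies the hypothesis nearby. Otherwise its kernel is a line, and $z(t)$ is within $o(1)$ of that line for only a time $o(1)$. Discarding these times, Eq. (19) bounds the stale part of a window by

$$
C\epsilon^3\left[\epsilon^2\left(T+\frac{\ln T}{\delta}\right)+o(1)\right]=o(\epsilon^3).
$$

*Outward rides.* Split the band into intervals of length $\delta'\asymp\min(\delta,h)$, and consider one of them, with center $\omega_0$. Fix $t$ and vary $(u,\omega')$. Since $Q(t)=o(1)$, Eq. (18) gives $|J|\ge|\xi|/C$ for all $|\xi|\ge t_0$.

Conservation of the atom's energy and Eq. (8) restrict $t'$ to

$$
V(t')^2+\omega_0^2Q(t')^2=V(t)^2+O(h).
$$

On a free flight the left side is $A'^2-(\Omega^2-\omega_0^2)Q(t')^2$, a sinusoid with nondegenerate extrema. The restriction thus leaves a time $O(\sqrt h)$ per unit interval and per flight. By (E1), the mean number of flights meeting a unit interval is bounded.

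The admissible $t$ in the window have measure $O(\epsilon^{3/5})$, and $|u|\le Ch$. Equation (19) bounds the mean stale part by

$$
C\epsilon^{3/5}\,h\,\epsilon^2\sqrt h\left(T+\frac{\ln T}{\delta'}\right)=C\epsilon^3\,\epsilon^{7/5}\left(T+\frac{\ln T}{\delta'}\right).
$$

This is $o(\epsilon^3)$, because $N\epsilon^{8/5}\to\infty$ and $\delta\gg\epsilon^{7/5}|\ln\epsilon|$. Hence $\mathcal R\to0$, which completes the proof of Theorem 1.

### E. Relaxation to the bath temperature

We first prove a weak Poincaré inequality, in the sense of Ref. [16]. For every $\eta>0$ and $R\ge2$, the variance under $e^{-x}dx$ satisfies

$$
\operatorname{Var}g\le C_\eta e^{(\theta+\eta)R}\,\mathcal E(g)+4e^{-R}\|g\|_\infty^2 .\tag{20}
$$

Let $g_i$ be the Lebesgue mean of $g$ on $I_i=(\kappa^{-(i+1)/2},\kappa^{-i/2})$, and subtract $g_0$ from $g$. Any two points of $I_i\cup I_{i+1}$ are joined by the kernel. Writing $\mathcal E_i$ for their contribution to $\mathcal E$, we have

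$$
\int_{I_i}(g-g_i)^2\le C|I_i|^{1/2}\mathcal E_i,\qquad(g_i-g_{i+1})^2\le C|I_i|^{-1/2}\mathcal E_i .
$$

Summing the geometric series gives $\int_0^1g^2\le C\mathcal E(g)$.

For $1<x<R$, follow the chain $x,\sigma x,\sigma^2x,\dots$ until it enters $(\kappa^{-1},1]$, which takes $O(\ln R)$ steps. Here $\sigma$ ranges over a short interval just above $\kappa^{-1}$. The definitions give

$$
b\,c(x,x/\kappa)=(1+\theta)x .
$$

If the interval is short enough, every step starting at $x'\le x$ therefore has $e^{-x}\le e^{(\theta+\eta/2)R}e^{-bc(x',\sigma x')}$.

Apply the Cauchy-Schwarz inequality along the chain, and integrate over $x$ and $\sigma$. The changes of variables cost only powers of $R$, and the end points contribute at most $C\int_0^1g^2$. The region $x>R$ gives the last term of Eq. (20), which is thus proved.

Now put $w=fe^x$, and suppose that $w\le B$ initially, with $B\ge2$. This bound is preserved in time. We use the standard entropy dissipation inequality and an elementary comparison,

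$$
\dot{\mathcal H}\le-4\mathcal E(\sqrt w),\qquad\mathcal H\le C\ln B\,\operatorname{Var}\sqrt w .
$$

The second follows from $w\ln w-w+1\le C(\ln B)(\sqrt w-1)^2$. Together with Eq. (20), they give

$$
\mathcal H(s)\le\mathcal H(0)\exp\left(-\frac{s\,e^{-(\theta+\eta)R}}{C_\eta\ln B}\right)+CB(\ln B)\,e^{-R}.\tag{21}
$$

Since $R$ is arbitrary, $\mathcal H\to0$. Pinsker's inequality and approximation in $L^1$ prove part (i).

For part (ii), split the initial density $\alpha e^{-\alpha x}$ at $x=R$. After normalization, the lower part has $B\le Ce^{(1-\alpha)R}$. The upper part has probability $e^{-\alpha R}$ and relative entropy $O(R)$, which cannot increase. Take $R=\ln s/(\theta+2\eta)$. Convexity and Eq. (21) give

$$
\mathcal H(s)\le C\,s^{-\alpha/(\theta+2\eta)}\ln s .
$$

This is the required upper bound in both regimes.

For the lower bound, note that $k(x,y)\le e^{-\theta x}|x-y|^{-3/2}$. Choose a smooth bump $0\le\varphi\le1$ supported in $[R,R+3]$ and equal to one on $[R+1,R+2]$. Then $L\varphi\ge-Ce^{-\theta R}$.

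With $R=\theta^{-1}\ln(2Cs)$, a target starting in $[R+1,R+2]$ is above $R$ at time $s$ with probability at least $1/2$. Thus $\Pr\{x(s)>R\}\ge e^{-\alpha R}/C$, while the equilibrium probability is $e^{-R}$. Relative entropy dominates the squared Hellinger distance, so $\mathcal H(s)\ge s^{-\alpha/\theta}/C$ for large $s$. This proves Eq. (5).

For part (iii), cut $[0,t]$ into blocks of length $S\tau$. By stationarity and the triangle inequality, the $L^2$ deviation of the time average is at most that of one block plus $O(S\tau/t)$. By Theorem 1, the deviation for one block converges to that of the Markov process. By part (i), the latter vanishes as $S\to\infty$. The approximation in Section II C extends the conclusion to every initial density. This completes the proof of Theorem 2.

## V. CONCLUSIONS

We have derived thermalization, a kinetic equation and the rate (2) from the Hamiltonian of Ref. [3], without any assumption of molecular chaos. The target frequency lies outside the bath spectrum, and all the energy transfer that survives in the limit is carried by rides.

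For $\Omega>\omega$, the exponent in Eq. (5) is the ratio of the mean-square radii of the coolant cloud and the initial target cloud. Stiffer confinement of the target, proposed on thermodynamic grounds in Ref. [17], therefore also steepens the late-time relaxation.

Two consequences of Section II C delimit the result. First, (E3) holds for every $N$ and for $\delta=0$. At zero range, a target whose density is bounded by a multiple of the Boltzmann one needs a time at least of order $1/(N\gamma^{3/2})$ to change its energy appreciably. The estimate $\gamma^{-1/2}$ of Ref. [3] thus does not extend to zero range and weak coupling at fixed $N$.

Second, the bandwidth in regime (B) cannot be omitted in general. If $\delta=0$ and $\Omega/\omega$ is rational, such as the value $144/89$ of Ref. [3], the free motion is periodic. By (E2), with probability $1-O(N\gamma)$ the target then never collides at all.

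We have not settled the case $\delta=0$ at a fixed irrational frequency ratio. The theorems also concern a single target, with $\lambda\to0$ taken first, and give no explicit convergence rate. The simulations of Ref. [3] used finite range, balanced clouds and $N\beta\gamma\gg1$. In that regime pairs are frequently disturbed by other atoms, and a different kinetic description will be needed.
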